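\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=24mm,bottom=28mm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm,esint}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{ass}[defi]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lw}{\mathcal{L}}
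\newcommand{\Te}{\mathcal{T}_\e}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Yr}{Y^{\mathrm{r}}}
\newcommand{\Yo}{Y^{\mathrm{o}}}
\newcommand{\Oo}{\Omega_\e^{\mathrm{o}}}

\title[Homogenisation for a microstructure deformed by the flow]{Global-in-time homogenisation of fluid--structure interaction for a microstructure deformed by the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenise a fully coupled fluid--structure interaction problem in a porous medium. Stokes flow deforms soft bodies anchored in the pores, and the bodies in turn determine the fluid domain. The displacements are as large as the pores, and the elastic energy need not be convex. For arbitrary data of finite energy and on every finite time interval, we prove strong two-scale convergence, along subsequences, to a Darcy law with nonlinear memory. The permeability at a point is that of a cell whose shape is driven by the history of the local pressure gradient. The proof needs no uniform control of the pore shapes. It rests on a stability estimate that is applied separately at almost every macroscopic point.
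\end{abstract}

\maketitle

\section{Introduction}
Many porous materials contain components that are soft enough to be bent by the fluid passing through them. Gel coatings, biofilms and beds of fibres are examples. The flow then changes the pore geometry, the geometry changes the flow, and the relation between flux and pressure gradient becomes nonlinear and history dependent.

Wiedemann and Peter \cite{WP24a,WP24b} derived Darcy laws, without and with memory, for pore walls whose motion is prescribed. They present this as a preparation for the coupled problem, in which the motion of the walls is caused by the fluid.

\subsection*{Goal of this work}
We homogenise such a coupled problem. As in \cite{WP24a,WP24b}, the walls move by distances of the order of the pore size $\e$. Let $\Omega\subset\R^d$, $d\ge2$, be occupied by an $\e$-periodic rigid matrix, a fluid, and one incompressible body per cell. At time $t\in(0,T)$, the body in the cell $k\in\Z^d$ fills
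\[
S_{\e,k}(t)=\e\big(k+h_k(t,S)\big),
\]
where $S$ is a reference body and the deformation $h_k$ is unknown. The fluid fills the remaining set $\Omega_\e(t)$. With the stress $\sigma_\e=2\mu\e^2e(v_\e)-p_\e I$, the problem reads
\begin{subequations}\label{eq:strong}
\begin{align}
-\div\sigma_\e=f,\qquad \div v_\e&=0 &&\text{in }\Omega_\e(t),\\
v_\e&=0&&\text{on the matrix},\\
v_\e\big(t,\e(k+h_k(t,z))\big)&=\partial_th_k(t,z)&&\text{for }z\in S,\label{eq:noslip}\\
\sigma_\e\nu&=0&&\text{on }\partial\Omega\cap\partial\Omega_\e(t),\\
h_k(0)&=h_k^\init,
\end{align}
together with the balance of forces on each body,
\begin{equation}\label{eq:balance}
\mathcal R(h_k)[\partial_th_k,\xi]+DE(h_k)[\xi]
=\frac1{\e^{d}}\int_{\partial S_{\e,k}(t)}\sigma_\e\nu\cdot\xi_\e\dd\sigma+\frac1{\e^{d}}\int_{S_{\e,k}(t)}f\cdot\xi_\e\dd x .
\end{equation}
\end{subequations}
Here $E$ is the elastic energy of a body and $\mathcal R$ its viscous dissipation. The field $\xi$ is any admissible virtual velocity, $\xi_\e(\e(k+h_k(t,z)))=\xi(z)$, and $\nu$ is the outer normal of the body or of $\Omega$. A prescribed boundary pressure $p_b$ is included by replacing $f$ with $f-\nabla p_b$.

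The physical velocity is $\e v_\e$. Thus \eqref{eq:noslip} is the no-slip condition, and the unit of time is the time in which the fluid crosses one pore. The scaling in \eqref{eq:balance} is the one for which the viscous drag deforms a body by an amount comparable to its size. Our assumptions cover elastically mounted rigid bodies and incompressible viscoelastic solids at finite strain with higher-gradient terms.

\subsection*{Homogenisation result}
The limit is the following system for the Darcy velocity $v$, the pressure $p$ and the local deformation $h(t,x)$:
\begin{subequations}\label{eq:darcy}
\begin{align}
v&=K(h)(f-\nabla p)+\alpha(h)&&\text{in }(0,T)\times\Omega,\label{eq:darcy1}\\
\div v&=0&&\text{in }(0,T)\times\Omega,\\
p&=0&&\text{on }(0,T)\times\partial\Omega,\\
\partial_th&=F_0(h)+\sum_{i=1}^d(f_i-\partial_{x_i}p)F_i(h)&&\text{in }(0,T)\times\Omega,\label{eq:darcy4}\\
h(0)&=h^\init&&\text{in }\Omega .
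\end{align}
\end{subequations}
The coefficients are computed from periodic fluid--structure problems in a cell containing the body $h(S)$; see \eqref{eq:zeta} and \eqref{eq:coefficients}. The matrix $K(h)$ is the permeability of this cell, and $\alpha(h)$ is the flux produced by the elastic relaxation of the body. By \eqref{eq:darcy4}, both depend nonlinearly on the past of $f-\nabla p$ at the point $x$.

Our main result is Theorem~\ref{thm:main}. For every $T>0$, every $f\in L^2$ and every initial microstructure $h^\init$ of finite energy, a subsequence of the shapes, velocities and pressures converges strongly to a solution of \eqref{eq:darcy}. We assume no smallness of the data or of the deformations, no convexity of $E$, and no regularity of the limit. In particular, the theorem holds for bodies that buckle or snap through. If \eqref{eq:darcy} has a solution with bounded driving force and shapes in a compact set, then it is the only one and the whole sequence converges (Proposition~\ref{prop:unique}).

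The scope of the result is limited in three ways. First, inertia is neglected, so the memory in \eqref{eq:darcy} comes from the microstructure and not from fluid inertia as in \cite{WP24b}. Second, each body stays in a fixed part of its cell and an open channel remains around it. Clogging and macroscopic deformation of the skeleton are therefore not treated. Third, we do not know whether \eqref{eq:darcy} is uniquely solvable in general.

\subsection*{Homogenisation approach}
The transformation method of \cite{WP24a,WP24b} needs diffeomorphisms onto the pore space that are uniformly bounded and converge strongly in the two-scale sense. In the coupled problem neither property is known beforehand. The energy controls only an average over the cells, so single cells may degenerate as $\e\to0$. Moreover, no term in the energy forces neighbouring bodies to have similar shapes. One can compare the microscopic solution with the expected limit by Gronwall's lemma, but this requires $\nabla p\in L^2(0,T;L^\infty(\Omega))$, whereas only an $L^2$-bound is available.

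We therefore apply Gronwall's lemma at one macroscopic point at a time. Near almost every point $x_0$, and at suitable small scales, the microscopic pressure is close to an affine function whose slope depends on time. We compare the microscopic solution with the periodic solution driven by this slope. The comparison uses a functional that measures the distance of the shapes in cells where they are close, and the elastic energy in all other cells. The Gronwall constant depends on $x_0$ and need not be integrable. This does no harm, because the error which it multiplies tends to zero with the scale. An energy identity then turns the convergence of the shapes into strong convergence of the flow.

\subsection*{Literature overview}
For fixed periodic geometry, Darcy's law was derived from the Stokes equations by Tartar \cite{Tar80} and Allaire \cite{All89}. The instationary Stokes equations lead to a linear law with memory \cite{All92,Mik94}. Nonlinear laws in fixed geometry arise from inertia \cite{MM00} or from non-Newtonian rheology; see \cite{DFW26} for a recent result.

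For prescribed evolution of the microstructure, the transformation method goes back to Peter \cite{Pet07}. It was justified in general in \cite{Wie23} and applied to Stokes flow in \cite{WP24a,WP24b}. Rigorous results with unknown geometry concern mainly spherical grains whose radii are driven by a concentration \cite{GP23,WP23,GPPW24,EH26}. In \cite{GPPW24}, Stokes flow transports this concentration, but the stress of the fluid does not act on the grains. The closest result with changes of shape is due to Eden \cite{Ede26}. It treats membranes moved by osmosis and surface tension, without flow, for short times and small deformations.

The rigorous theory of fluid--structure interaction in porous media linearises the geometry and leads to Biot's equations \cite{CFGM01,Mei14}. Models that keep the motion of the interface have been upscaled formally \cite{IMP08,BPE14,CBHO17}. Experiments on flow over anchored soft fibres show a nonlinear response \cite{ACLH17}. We are not aware of a published convergence proof, valid for large data and all times, in which the microstructure is moved by the stress of the fluid.

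Several of our tools are classical. Relative energies go back to Dafermos \cite{Daf79}; for their use in fluid--structure interaction see \cite{SS22}. Blow-up at almost every point was introduced in the calculus of variations by Fonseca and M\"uller \cite{FM92}. Lemma~\ref{lem:flat} is the $L^2$-case of Dorronsoro's theorem \cite{Dor85}, and the pressure estimate follows Tartar's idea. That compactness can be propagated in time from the initial data is familiar from compressible flow \cite{Lio98} and viscoelasticity \cite{FD97}.

\subsection*{Organisation of this paper}
Section~\ref{sec:problem} contains the assumptions and the weak formulation. In Section~\ref{sec:trafo}, we eliminate the moving interface by local transformations. Existence and a-priori estimates are proved in Section~\ref{sec:existence}. Section~\ref{sec:cell} introduces the cell problem and the limit system. The local stability estimate is derived in Section~\ref{sec:stability}, and the main theorem is proved in Section~\ref{sec:limit}. Appendix~\ref{sec:examples} verifies the assumptions for rigid and viscoelastic bodies.

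\subsection*{Notations}
We write $Y=(0,1)^d$, $e(v)=\frac12(\nabla v+\nabla v^\top)$, and $\fint$ for mean values. The index $\#$ indicates periodicity, and $L^2_0$ denotes square-integrable functions with zero mean. For a function $\phi$ on $\Omega$, we put
\[
\phi_k(y)=\phi(\e(k+y)),\qquad \Te\phi(x,y)=\phi_k(y)\quad\text{for }x\in\e(k+Y).
\]
Strong convergence of $\Te\phi_\e$ in $L^2(\Omega\times Y)$ is the same as strong two-scale convergence \cite{CDG08}. We use repeatedly that $\div\colon H^1_0(D)^d\to L^2_0(D)$ has a bounded right inverse for every bounded Lipschitz domain $D$ (Bogovskii's operator, see \cite[Section III.3]{Gal11}). The constant $C$ never depends on $\e$.

\section{The $\e$-scaled problem}\label{sec:problem}
\subsection*{Geometry}
Let $\Omega$ be a bounded Lipschitz domain and let $\e$ run through a null sequence. We assume that $\Omega$ is the interior of $\bigcup_{k\in I_\e}\e(k+\overline Y)$ for some $I_\e\subset\Z^d$.

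The rigid matrix is described by a closed periodic set $\Yr_\#\subset\R^d$, which may be empty, and we put $\Yr=\Yr_\#\cap Y$. We fix smooth domains
\[
U_0\Subset U\Subset Y\setminus\Yr
\]
such that $U\setminus\overline{U_0}$ is connected. The bodies will move within $U_0$. The outer pore region is $\Yo_\#=\R^d\setminus\big(\Yr_\#\cup(\overline U+\Z^d)\big)$. We assume that $\Yo=\Yo_\#\cap Y$ is a connected Lipschitz domain, and that the same holds for the intersection of $\Yo_\#$ with the interior of $\overline Y\cup(e_i+\overline Y)$, for $i=1,\dots,d$. We put $\Oo=\Omega\cap\e\Yo_\#$.

\subsection*{The bodies}
Let $S\subset\R^d$ be the closure of a smooth bounded domain with connected complement. Fix $s>1+d/2$ and let $\X=H^s(S;\R^d)$, so that $\X\subset C^1(S;\R^d)$.

\begin{ass}[Assumptions on the bodies]\label{ass:body}\
\begin{enumerate}
\item[(S1)] The set $\Q$ of admissible deformations is an embedded $C^2$-submanifold of $\X$. Every $h\in\Q$ is injective, with $\det\nabla h=1$ and $h(S)\subset U_0$.
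\item[(S2)] The energy $E\colon\Q\to[0,\infty)$ is of class $C^2$, and its sublevel sets are closed in $\X$.
\item[(S3)] $\D$ is a locally Lipschitz map from $\Q$ to the bounded, symmetric, non-negative bilinear forms on $\X$. For every $M$ there is $C_M$ such that
\[
\|\xi\|_\X^2\le C_M\big(\D(h)[\xi,\xi]+\|\xi\|_{L^2(S)}^2\big)\qquad\text{if }E(h)\le M,\ \xi\in T_h\Q .
\]
\item[(S4)] Either $\Yr$ has an interior point, or there is a ball $S_0\subset S$ on which every $h\in\Q$ is the identity.
\end{enumerate}
\end{ass}

The dissipation in \eqref{eq:balance} is
\[
\mathcal R(h)[\xi,\eta]=\D(h)[\xi,\eta]+2\mu\int_{h(S)}e(\xi\circ h^{-1}):e(\eta\circ h^{-1})\dd y .
\]
Condition (S2) says that a body needs infinite energy to leave $\Q$. We denote by $\Pi_h$ the orthogonal projection of $\X$ onto the tangent space $T_h\Q$. The maps $h\mapsto\Pi_h$ and $h\mapsto DE(h)\circ\Pi_h$ are locally Lipschitz. Differentiating $\det\nabla h=1$ shows that $\xi\circ h^{-1}$ is solenoidal for $\xi\in T_h\Q$.

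\subsection*{Weak formulation of the $\e$-scaled problem}
We extend the fluid velocity by zero in the matrix and by the solid velocity in the bodies. For $h\in\Q$, let
\begin{align*}
\widehat\V(h)&=\{v\in H^1(Y)^d\mid v=0\text{ in }\Yr,\ \div v=0\text{ in }U,\ v\circ h\in T_h\Q\},\\
\V(h)&=\{v\in\widehat\V(h)\mid\div v=0\text{ in }Y\}.
\end{align*}
For $v,u\in\widehat\V(h)$, we define
\begin{align*}
a_h(v,u)&=2\mu\int_Ye(v):e(u)\dd y+\D(h)[v\circ h,u\circ h],\qquad \|v\|_h^2=a_h(v,v),\\
\Lw_h(v;u)&=a_h(v,u)+DE(h)[u\circ h].
\end{align*}
By (S4), all these fields vanish on one fixed open set. Hence Korn's inequality and (S3) give
\begin{equation}\label{eq:korn}
\|v\|_{H^1(Y)}\le C\|e(v)\|_{L^2(Y)}\le C\|v\|_h,\qquad
\|v\circ h\|_\X\le C_M\|v\|_h\quad\text{if }E(h)\le M .
\end{equation}
The constant $C$ does not depend on $h$. In particular, $\V(h)$ is a Hilbert space with the scalar product $a_h$.

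The weak form of \eqref{eq:strong} reads as follows. Find $v_\e\in L^2(0,T;H^1(\Omega)^d)$ and $h_k\in H^1(0,T;\X)$, $k\in I_\e$, with values in $\Q$ and $h_k(0)=h_k^\init$, such that for a.e.\ $t$ the fields $v_k=(v_\e)_k$ belong to $\V(h_k)$ and
\begin{equation}\label{eq:weak}
\partial_th_k=v_k\circ h_k,\qquad
\e^d\sum_{k\in I_\e}\Lw_{h_k}(v_k;\phi_k)=\int_\Omega f\cdot\phi\dd x
\end{equation}
for all $\phi\in H^1(\Omega)^d$ with $\phi_k\in\V(h_k(t))$ for all $k$. For $x\in\e(k+Y)$, we write
\[
h_\e(t,x)=h_k(t),\qquad h_\e^\init(x)=h_k^\init,\qquad d_\e(t,x)=\|v_k(t)\|^2_{h_k(t)} .
\]

\subsection*{Assumptions on the data}
Let $f\in L^2((0,T)\times\Omega)^d$, and let $h^\init\colon\Omega\to\Q$ be measurable with $E(h^\init)\in L^1(\Omega)$. We assume that
\begin{equation}\label{eq:data}
\|h_\e^\init-h^\init\|_\X\to0\ \text{ in measure},\qquad E(h_\e^\init)\to E(h^\init)\ \text{ in }L^1(\Omega).
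\end{equation}
Every such $h^\init$ admits an approximation of this kind. Indeed, $\Te h^\init\to h^\init$ in measure on $\Omega\times Y$ and $\Te E(h^\init)\to E(h^\init)$ in $L^1(\Omega\times Y)$. By Fubini's theorem, one can take $h_\e^\init=\Te h^\init(\cdot,y_\e)$ for suitable $y_\e\in Y$.

\section{Transformation of the micromodel}\label{sec:trafo}
We now describe the effect of a body on the flow outside $U$ by a bilinear form on a fixed space. Let $\W$ be the space of solenoidal fields $w\in H^1(Y\setminus\overline U)^d$ that vanish in $\Yr$ and have zero net flux through $\partial U$. The restriction of any $v\in\V(h)$ lies in $\W$, and we denote it by $v$ again.

For $h\in\Q$, $w\in\W$ and $\xi\in\X$, let $\E_h(w,\xi)$ be the field in $\V(h)$ that equals $w$ outside $U$, equals $(\Pi_h\xi)\circ h^{-1}$ in $h(S)$, and minimises $\int_U|e(\cdot)|^2$ under these conditions. It is obtained by solving the Stokes equations in the connected $C^1$-domain $U\setminus h(S)$, with boundary values of zero net flux. We put
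\[
\af_h(w,\xi;u,\eta)=a_h\big(\E_h(w,\xi),\E_h(u,\eta)\big).
\]

\begin{lemma}[Dependence on the shape]\label{lem:shape}\
\begin{enumerate}
\item[(i)] For $u\in\V(h)$, one has $a_h(\E_h(w,\xi),u)=\af_h(w,\xi;u,u\circ h)$.
\item[(ii)] One has $\|\E_h(w,0)\|_h\le C\|w\|_\W$, with $C$ independent of $h\in\Q$.
\item[(iii)] The bilinear form $\af_h$ on $\W\times\X$ and the operator $\E_h\colon\W\times\X\to L^2(Y)^d$ are locally Lipschitz functions of $h$ in the operator norm.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $u-\E_h(u,u\circ h)$ is solenoidal and belongs to $H^1_0(U\setminus h(S))^d$. Hence (i) is the Euler--Lagrange equation of the minimisation. Bogovskii's operator in $U\setminus\overline{U_0}$ gives a solenoidal extension of $w$ that vanishes in $U_0$ and is bounded by $C\|w\|_\W$. It is a competitor for every $h$, which proves (ii).

For (iii), fix $h_0\in\Q$ and put $D=U\setminus h_0(S)$. Let $\operatorname{Ext}$ be a bounded linear extension operator from $C^1(h_0(S))^d$ to the $C^1$-fields supported in a fixed compact subset of $U_0$. For $h$ near $h_0$,
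\[
\Phi_h=\operatorname{id}+\operatorname{Ext}\big((h-h_0)\circ h_0^{-1}\big)
\]
is a $C^1$-diffeomorphism with $\Phi_h\circ h_0=h$, and $h\mapsto\Phi_h\in C^1$ is Lipschitz. The field $\hat w=\E_h(w,\xi)\circ\Phi_h$ equals $w$ outside $U$ and $(\Pi_h\xi)\circ h_0^{-1}$ in $h_0(S)$. In $D$, it solves the transformed Stokes equations, whose coefficients are rational functions of $\nabla\Phi_h$. After subtracting a lifting of the boundary values, these form a linear equation in the fixed space $H^1_0(D)^d\times L^2_0(D)$. Here we use the Piola identity for the mean value of the transformed divergence. The operator and the right-hand side are Lipschitz in $h$, and the operator is invertible for $h=h_0$. Therefore $(w,\xi)\mapsto\hat w\in H^1(Y)^d$ is Lipschitz in $h$ near $h_0$. A change of variables gives the claim for $\af_h$. The claim for $\E_h$ follows from
\[
\|\hat w\circ\Phi_h^{-1}-\hat w\circ\Phi_{h'}^{-1}\|_{L^2(Y)}\le C\|h-h'\|_\X\|\hat w\|_{H^1(Y)} .\qedhere
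\]
\end{proof}

The Lipschitz constants in (iii) are not uniform on $\Q$. We shall use them only near compact sets, in the following way. If $\K\subset\Q$ is compact, then a covering argument gives $\kappa\in(0,1)$ such that any finite collection of locally Lipschitz maps is bounded and Lipschitz on the sets
\begin{equation}\label{eq:nbhd}
\{h\in\Q\mid\|h-\bar h\|_\X\le\kappa\},\qquad\bar h\in\K,
\end{equation}
with constants independent of $\bar h$.

\section{Existence and a-priori estimates for the microscopic problem}\label{sec:existence}
\begin{thm}[Existence, uniqueness and energy identity]\label{thm:existence}
For every $\e$, problem \eqref{eq:weak} has a unique solution on $(0,T)$. For all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\int_\Omega E(h_\e(t))\dd x+\int_0^t\!\!\int_\Omega d_\e\dd x\dd\tau=\int_\Omega E(h_\e^\init)\dd x+\int_0^t\!\!\int_\Omega f\cdot v_\e\dd x\dd\tau .
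\end{equation}
Moreover,
\begin{equation}\label{eq:apriori}
\sup_t\int_\Omega E(h_\e(t))\dd x+\int_0^T\!\!\int_\Omega\big(d_\e+\|\Te v_\e\|_{H^1(Y)}^2\big)\dd x\dd t\le C .
\end{equation}
\end{thm}
\begin{proof}
For given $\mathbf h=(h_k)_k$ and $f(t)$, the second equation in \eqref{eq:weak} has a unique solution $v_\e$ by the Lax--Milgram lemma. Let $w$ be its restriction to the complement of the sets $\e(k+\overline U)$, and let $\xi_k=v_k\circ h_k$. We test with the fields $\phi_k=\E_{h_k}(u_k,\eta_k)$ and use Lemma~\ref{lem:shape}(i). This shows that $(w,(\xi_k)_k)$ solves
\begin{multline}\label{eq:reduced}
\sum_k\Big(\af_{h_k}(w_k,\xi_k;u_k,\eta_k)+\big((I-\Pi_{h_k})\xi_k,(I-\Pi_{h_k})\eta_k\big)_\X\Big)\\
=\sum_k\Big(\int_Yf_k\cdot\E_{h_k}(u_k,\eta_k)\dd y-DE(h_k)[\Pi_{h_k}\eta_k]\Big)
\end{multline}
for all $H^1$-fields $u$ with $u_k\in\W$ and all $\eta_k\in\X$. This problem is posed on a space that does not depend on $\mathbf h$. It is coercive by \eqref{eq:korn}, and its coefficients are locally Lipschitz in $\mathbf h$ by Lemma~\ref{lem:shape}(iii). Hence \eqref{eq:weak} reduces to an ordinary differential equation
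\[
\partial_t\mathbf h=G_0(\mathbf h)+G_1(\mathbf h)f(t)
\]
on $\Q^{I_\e}$, with locally Lipschitz $G_0$ and $G_1$ and a tangential right-hand side. It has a unique maximal solution. The velocity is measurable in time, since it is recovered from $(w,\xi)$ by Stokes problems in $U\setminus h_k(S)$, which depend continuously on $h_k$.

Testing with $v_\e$ gives \eqref{eq:energy}, and \eqref{eq:apriori} follows from \eqref{eq:korn} and Young's inequality. For fixed $\e$, each $E(h_k)$ is therefore bounded. By \eqref{eq:korn}, $\partial_th_k$ is square integrable in $\X$ up to the end of the existence interval. So $h_k$ has a limit there, which lies in $\Q$ by (S2). Hence the solution exists on $[0,T]$.
\end{proof}

We need the pressure only in the outer region $\Oo$, whose geometry is fixed. Choose $\omega\in C_c^\infty(\Yo)$ with integral one. By the assumption on pairs of adjacent cells, there are fields $\psi_i\in H^1(\R^d)^d$ that vanish outside $\Yo_\#\cap(\overline Y\cup(e_i+\overline Y))$ and satisfy
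\[
\div\psi_i=\omega-\omega(\cdot-e_i).
\]
Integration by parts gives $\int\psi_i\dd y=e_i$.

\begin{lemma}[Pressure estimates]\label{lem:pressure}
There is a unique $p_\e\in L^2((0,T)\times\Oo)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:weakp}
\e^d\sum_k\Lw_{h_k}(v_k;\phi_k)=\int_\Omega f\cdot\phi\dd x+\int_{\Oo}p_\e\div\phi\dd x
\end{equation}
for all $\phi\in H^1(\Omega)^d$ with $\phi_k\in\widehat\V(h_k)$. Put $q_k=\int_{\Yo}(p_\e)_k\,\omega\dd y$ for $k\in I_\e$ and $q_k=0$ otherwise. Let $P_\e$ be the continuous piecewise multilinear function on $\R^d$ with $P_\e(t,\e k)=q_k(t)$. Then
\begin{equation}\label{eq:pressure}
\|(\nabla P_\e)_k\|_{L^2(Y)}+\e^{-1}\|(p_\e-P_\e)_k\|_{L^2(\Yo)}\le C\sum_{|k'-k|_\infty\le1}\big(\|v_{k'}\|_{h_{k'}}+\|f_{k'}\|_{L^2(Y)}\big).
\end{equation}
The sum runs over $k'\in I_\e$, and the second term on the left is omitted for $k\notin I_\e$.
\end{lemma}
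\begin{proof}
The divergence maps the test fields onto $L^2(\Oo)$. Indeed, a right-hand side with zero mean in each cell is treated by Bogovskii's operator in $\Yo$. The cell means are moved across $\partial\Omega$ by sums of rescaled translates of the $\psi_i$, restricted to $\Omega$. The closed range theorem then gives $p_\e$.

Testing \eqref{eq:weakp} with fields supported in $\e(k+\Yo)$ yields
\[
\|(p_\e)_k-q_k\|_{L^2(\Yo)}\le C\e\big(\|v_k\|_{h_k}+\|f_k\|_{L^2(Y)}\big).
\]
Testing with $\psi_i(\cdot/\e-k)$ yields
\begin{equation}\label{eq:difference}
\frac{q_k-q_{k+e_i}}{\e}=\int_{\R^d}\Big(2\mu\e\,e(v_\e)(\e(k+y)):e(\psi_i)(y)-f(\e(k+y))\cdot\psi_i(y)\Big)\dd y
\end{equation}
for all $k\in\Z^d$, where $e(v_\e)$ and $f$ are extended by zero outside $\Omega$. These two relations imply \eqref{eq:pressure}.
\end{proof}

By \eqref{eq:apriori}, the sequence $P_\e$ is bounded in $L^2(0,T;H^1(\R^d))$. The next lemma shows that such a function is nearly affine at most points and scales. Fix a radial $\chi\in C_c^\infty(B_1)$ with integral one and put $\chi_r=r^{-d}\chi(\cdot/r)$.

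\begin{lemma}[Flatness of the pressure]\label{lem:flat}
Define
\begin{align*}
\ell_{\e,x_0,r}(t,x)&=(\chi_r*P_\e)(t,x_0)+(\chi_r*\nabla P_\e)(t,x_0)\cdot(x-x_0),\\
\beta_\e(x_0,r)^2&=\frac1{r^2}\int_0^T\!\!\fint_{B_r(x_0)}|P_\e-\ell_{\e,x_0,r}|^2\dd x\dd t .
\end{align*}
Along any given subsequence, $\lim_{j\to\infty}\liminf_{\e\to0}\beta_\e(x_0,2^{-j})=0$ for a.e.\ $x_0\in\Omega$.
\end{lemma}
\begin{proof}
Since $\chi$ is radial and smooth, its Fourier transform satisfies
\[
|e^{iz\cdot\xi}-\hat\chi(\xi)(1+iz\cdot\xi)|\le C\min\{|\xi|^2,1\}\qquad\text{for }|z|\le1 .
\]
Moreover, $\sum_j4^j\min\{|2^{-j}\xi|^4,1\}\le C|\xi|^2$. By Plancherel's theorem,
\[
\sum_{j\ge0}\int_{\R^d}\beta_\e(x_0,2^{-j})^2\dd x_0\le C\|\nabla P_\e\|_{L^2((0,T)\times\R^d)}^2\le C .
\]
By Fatou's lemma, $\sum_j\liminf_\e\beta_\e(x_0,2^{-j})^2$ is finite for a.e.\ $x_0$.
\end{proof}

\section{The cell problem and the Darcy law with memory}\label{sec:cell}
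Let $\V_\#(h)$ and $\widehat\V_\#(h)$ be the subspaces of periodic fields. Given a force $g\in L^2(0,T)^d$ and an initial shape in $\Q$, the cell problem is to find $h\in H^1(0,T;\X)$ with values in $\Q$ and $v_0(t)\in\V_\#(h(t))$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:cell}
\partial_th=v_0\circ h,\qquad \Lw_h(v_0;u)=g\cdot\int_Yu\dd y\quad\text{for all }u\in\V_\#(h).
\end{equation}
For $h\in\Q$, we define $\zeta_0(h),\dots,\zeta_d(h)\in\V_\#(h)$ by
\begin{equation}\label{eq:zeta}
a_h(\zeta_0,u)=-DE(h)[u\circ h],\qquad a_h(\zeta_i,u)=e_i\cdot\int_Yu\dd y\quad(i\ge1)
\end{equation}
for all $u\in\V_\#(h)$. The coefficients of \eqref{eq:darcy} are
\begin{equation}\label{eq:coefficients}
K(h)e_i=\int_Y\zeta_i(h)\dd y,\qquad\alpha(h)=\int_Y\zeta_0(h)\dd y,\qquad F_i(h)=\zeta_i(h)\circ h,
\end{equation}
where $i=1,\dots,d$ in the first formula and $i=0,\dots,d$ in the last. Thus \eqref{eq:cell} is equivalent to
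\begin{equation}\label{eq:cellode}
v_0=\zeta_0(h)+\sum_{i=1}^dg_i\zeta_i(h),\qquad\partial_th=F_0(h)+\sum_{i=1}^dg_iF_i(h).
\end{equation}

The matrix $K(h)$ is symmetric, and
\[
g\cdot K(h)g=\max_{u\in\V_\#(h)}\Big(2g\cdot\int_Yu\dd y-\|u\|_h^2\Big).
\]
The periodisations of the $\psi_i$ belong to $\V_\#(h)$ for every $h$. Together with \eqref{eq:korn}, this gives $C^{-1}I\le K(h)\le CI$ on $\Q$.

A solenoidal field in $H^1_0(U)^d$ has zero integral. We use this fact several times. Here it shows that a solution of \eqref{eq:cell} satisfies the Stokes equations without force in $U\setminus h(S)$, up to a change of the pressure. That is,
\begin{equation}\label{eq:harmonic}
v_0=\E_h(v_0,\partial_th).
\end{equation}
As in Lemma~\ref{lem:pressure}, there is also a cell pressure $\pi\in L^2_0(\Yo)$ with $\|\pi\|_{L^2(\Yo)}\le C(\|v_0\|_h+|g|)$ and
\begin{equation}\label{eq:cellp}
\Lw_h(v_0;u)=g\cdot\int_Yu\dd y+\int_{\Yo}\pi\div u\dd y\qquad\text{for all }u\in\widehat\V_\#(h).
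\end{equation}

\begin{lemma}[Well-posedness of the cell problem]\label{lem:cell}
Problem \eqref{eq:cell} has a unique solution on $(0,T)$, and
\begin{equation}\label{eq:cellenergy}
E(h(t))+\int_0^t\|v_0\|_h^2\dd\tau=E(h(0))+\int_0^tg\cdot\int_Yv_0\dd y\dd\tau .
\end{equation}
If $h^n(0)\to h(0)$ in $\Q$ and $g^n\rightharpoonup g$ weakly in $L^2(0,T)^d$, then the corresponding solutions satisfy $h^n\to h$ in $C([0,T];\X)$ and $v_0^n\rightharpoonup v_0$ in $L^2((0,T)\times Y)^d$.
\end{lemma}
\begin{proof}
The periodic version of \eqref{eq:reduced} shows that the maps $h\mapsto F_i(h)\in\X$ and $h\mapsto\zeta_i(h)\in L^2(Y)^d$ are locally Lipschitz. Existence, uniqueness and \eqref{eq:cellenergy} follow as in Theorem~\ref{thm:existence}.

Choose $\kappa$ as in \eqref{eq:nbhd} for $\K=h([0,T])$. As long as $\|h^n-h\|_\X\le\kappa$, we have
\begin{multline*}
\|h^n(t)-h(t)\|_\X\le\|h^n(0)-h(0)\|_\X+\Big\|\sum_{i=1}^d\int_0^t(g^n_i-g_i)F_i(h)\dd\tau\Big\|_\X\\
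+C\int_0^t(1+|g^n|)\|h^n-h\|_\X\dd\tau .
\end{multline*}
The second term on the right tends to zero uniformly in $t$, as one sees by approximating the continuous functions $F_i(h(\cdot))$ by step functions. Gronwall's lemma gives the convergence of $h^n$, and \eqref{eq:cellode} gives that of $v^n_0$.
\end{proof}

\begin{defi}[Solution of the limit problem]\label{def:limit}
A triple $(h,v_0,p)$ solves \eqref{eq:darcy} if
\begin{itemize}
\item $p\in L^2(0,T;H^1_0(\Omega))$;
\item for a.e.\ $x\in\Omega$, the pair $(h(\cdot,x),v_0(\cdot,x,\cdot))$ solves \eqref{eq:cell} with the initial shape $h^\init(x)$ and the force $g=(f-\nabla p)(\cdot,x)$;
\item $v=\int_Yv_0\dd y$ satisfies $\div v=0$ in the sense of distributions.
\end{itemize}
\end{defi}
Equation \eqref{eq:darcy1} then follows from \eqref{eq:cellode}. By \eqref{eq:cellenergy} and \eqref{eq:korn}, the function $\sup_tE(h(t,\cdot))$ is integrable and $v\in L^2((0,T)\times\Omega)^d$. In particular, $\int_\Omega v\cdot\nabla p\dd x=0$. Integrating \eqref{eq:cellenergy} over $\Omega$, we find that every solution satisfies
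\begin{equation}\label{eq:limitenergy}
\int_\Omega E(h(t))\dd x+\int_0^t\!\!\int_\Omega\|v_0\|_h^2\dd x\dd\tau=\int_\Omega E(h^\init)\dd x+\int_0^t\!\!\int_\Omega f\cdot v\dd x\dd\tau .
\end{equation}

\section{A local stability estimate}\label{sec:stability}
We compare the microscopic solution with one solution $(\bar h,\bar v)$ of the cell problem, repeated periodically. The trajectory $\bar h$ is compact, while the microscopic shapes are arbitrary. We write
\[
\varrho(h,\bar h)=\min\{1,\|h-\bar h\|_\X\}.
\]

Let $\K\subset\Q$ be compact. Choose $\kappa$ as in \eqref{eq:nbhd} for the maps $\Pi_h$, $E$, $DE\circ\Pi$, $\af_h$ and $\E_h$. Fix a smooth function $\vartheta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $h\in\Q$ and $\bar h\in\K$, we define
\begin{equation}\label{eq:H}
\theta=\vartheta\big(\kappa^{-2}\|h-\bar h\|_\X^2\big),\qquad H(h,\bar h)=\theta\,\|h-\bar h\|_\X^2+(1-\theta)\big(1+E(h)\big).
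\end{equation}
In this section, $C$ may depend on $\K$. We have $1-\theta\le C\varrho^2$ and
\begin{equation}\label{eq:Hbounds}
C^{-1}\varrho^2\le H\le C\varrho+|E(h)-E(\bar h)| .
\end{equation}

\begin{lemma}[Relative energy in one cell]\label{lem:onecell}
Let $(\bar h,\bar v)$ solve \eqref{eq:cell} with force $\bar g$, let $\bar h([0,T])\subset\K$, and put $m=1+|\bar g|$. Let $h\in H^1(0,T;\X)$ take values in $\Q$, and let $v(t)\in\V(h(t))$ satisfy $\partial_th=v\circ h$. Define
\begin{equation}\label{eq:comparison}
\tilde v=\E_h(\bar v,\theta\,\partial_t\bar h),\qquad u=v-\tilde v,\qquad\tilde u=\E_{\bar h}(u,\theta\,u\circ h).
\end{equation}
Then, for a.e.\ $t$,
\begin{gather}
\ddt H+\frac12\|u\|_h^2\le\Lw_h(v;u)-\Lw_{\bar h}(\bar v;\tilde u)+Cm^2H,\label{eq:onecell}\\
\|\tilde v\|_h\le Cm,\qquad\|\tilde v-\bar v\|_{L^2(Y)}\le Cm\varrho .\label{eq:tilde}
\end{gather}
Moreover,
\begin{equation}\label{eq:sup}
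\sup_t\varrho^2\le CH|_{t=0}+C\int_0^T\big(\|u\|_h^2+m^2H\big)\dd t .
\end{equation}
\end{lemma}
\begin{proof}
Since $\K$ is compact, $\|\bar v\|_{\bar h}+\|\partial_t\bar h\|_\X\le Cm$. Put $\eta=u\circ h=\partial_th-\theta\,\Pi_h\partial_t\bar h$. By the definition of $\Lw_h$,
\begin{equation}\label{eq:start}
\|u\|_h^2=\Lw_h(v;u)-a_h(\tilde v,u)-DE(h)[\eta].
\end{equation}

\emph{Case 1: $\|h-\bar h\|_\X\ge\kappa$.} Here $\theta$ and its time derivative vanish. Thus $\eta=\partial_th$ and $\ddt H=DE(h)[\eta]$. Moreover, $\tilde v=\E_h(\bar v,0)$ and $\tilde u=\E_{\bar h}(u,0)$. Lemma~\ref{lem:shape}(ii) gives $\|\tilde v\|_h\le Cm$ and $\|\tilde u\|_{\bar h}\le C\|u\|_h$, however degenerate $h$ may be. Since $\tilde u\circ\bar h=0$, we obtain
\[
|a_h(\tilde v,u)|+|\Lw_{\bar h}(\bar v;\tilde u)|\le Cm\|u\|_h .
\]
Now \eqref{eq:onecell} follows from \eqref{eq:start}, Young's inequality and $H\ge1$. The bounds \eqref{eq:tilde} hold because $\varrho\ge\kappa$.

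\emph{Case 2: $\|h-\bar h\|_\X<\kappa$.} Here all the maps listed before \eqref{eq:H} are bounded and Lipschitz. In particular, $\|\eta\|_\X\le C\|u\|_h$ by \eqref{eq:korn}, and \eqref{eq:tilde} follows from \eqref{eq:harmonic}. By Lemma~\ref{lem:shape}(i) and \eqref{eq:harmonic},
\begin{align*}
a_h(\tilde v,u)+DE(h)[\eta]&=\af_h(\bar v,\theta\,\partial_t\bar h;u,\eta)+DE(h)[\Pi_h\eta],\\
\Lw_{\bar h}(\bar v;\tilde u)&=\af_{\bar h}(\bar v,\partial_t\bar h;u,\theta\eta)+\theta\,DE(\bar h)[\Pi_{\bar h}\eta].
\end{align*}
These two expressions differ by at most $Cm\varrho\|u\|_h$. Next,
\begin{equation}\label{eq:dt}
\|\partial_th-\partial_t\bar h\|_\X=\|\eta+(\theta\,\Pi_h-\Pi_{\bar h})\partial_t\bar h\|_\X\le C\big(\|u\|_h+m\varrho\big).
\end{equation}
Differentiating \eqref{eq:H}, we find
\[
\Big|\ddt H\Big|\le C\varrho\,\|\partial_th-\partial_t\bar h\|_\X+C(1-\theta)\|\partial_th\|_\X\le C\varrho\|u\|_h+Cm\varrho^2 .
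\]
Together with \eqref{eq:start}, Young's inequality and \eqref{eq:Hbounds}, this proves \eqref{eq:onecell}.

Finally, \eqref{eq:dt} shows that the time derivative of $\min\{\kappa,\|h-\bar h\|_\X\}^2$ is at most $C(\|u\|_h^2+m^2H)$ almost everywhere. Integration gives \eqref{eq:sup}.
\end{proof}

We now sum this inequality over the cells in a ball. Since $\tilde v=\bar v$ and $\tilde u=u$ outside $U$, the comparison fields in neighbouring cells fit together.

\begin{prop}[Local stability]\label{prop:local}
Let $B_r=B_r(x_0)\Subset\Omega$ and $\e\le cr$, where $c=c(d)>0$ is small. Let $\bar f\in L^2(0,T)^d$, and let $\ell\in L^2((0,T)\times B_r)$ be affine in $x$. Let $(\bar h,\bar v)$ solve \eqref{eq:cell} with $\bar g=\bar f-\nabla\ell$, and let $\bar h([0,T])\subset\K$. Put
\begin{align*}
M&=1+\int_0^T\Big(|\bar g|^2+\fint_{B_r}(d_\e+|f|^2)\dd x\Big)\dd t,\\
\delta^2&=\int_0^T\!\!\fint_{B_r}\big(|f-\bar f|^2+r^{-2}|P_\e-\ell|^2\big)\dd x\dd t .
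\end{align*}
Then
\begin{multline}\label{eq:local}
\fint_{B_{r/4}}\Big(\sup_t\varrho(h_\e,\bar h)^2+\int_0^T\|\Te v_\e-\bar v\|_{L^2(Y)}^2\dd t\Big)\dd x\\
\le Ce^{CM}\Big(\fint_{B_r}H(h_\e^\init,\bar h(0))\dd x+\delta+\frac\e r\Big).
\end{multline}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:onecell} to $(h_k,v_k)$ for each $k$. This gives $H_k$, $u_k$ and $\tilde u_k$. The latter two are the rescaled restrictions of solenoidal fields $u,\tilde u\in H^1(\Omega)^d$, which coincide outside the sets $\e(k+U)$.

Choose a Lipschitz cut-off function $\varphi$ with the following properties. It satisfies $0\le\varphi\le1$ and $|\nabla\varphi|\le C/r$, equals $1$ on all cells that meet $B_{r/4}$, and is supported in $B_{3r/4}$. On each set $\e(k+U)$ it equals a constant $c_k$. Such a function is obtained from a standard cut-off function by modifying it in each cell. All sums below run over the cells that meet the support of $\varphi$. These cells and their neighbours lie in $B_r$.

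The field $\varphi u$ is admissible in \eqref{eq:weakp}, and $\div(\varphi u)=u\cdot\nabla\varphi$. Hence
\[
\e^d\sum_k\Lw_{h_k}\big(v_k;(\varphi u)_k\big)=\int_\Omega f\cdot\varphi u\dd x+\int_{\Oo}p_\e\,u\cdot\nabla\varphi\dd x .
\]
The field $\sum_k(\varphi\tilde u)_k$ is periodic and admissible in \eqref{eq:cellp}. With the periodically extended cell pressure $\bar\pi$, we get
\[
\e^d\sum_k\Lw_{\bar h}\big(\bar v;(\varphi\tilde u)_k\big)=\int_\Omega\bar g\cdot\varphi\tilde u\dd x+\e\int_{\Oo}\bar\pi(x/\e)\,u\cdot\nabla\varphi\dd x .
\]
The field $u_k-\tilde u_k$ is solenoidal and belongs to $H^1_0(U)^d$, so its integral vanishes. Integration by parts therefore gives
\[
\int_\Omega\bar g\cdot\varphi\tilde u\dd x=\int_\Omega\bar f\cdot\varphi u\dd x+\int_{\Oo}\ell\,u\cdot\nabla\varphi\dd x .
\]
The function $\varphi_k-c_k$ vanishes in $U$ and has $W^{1,\infty}(Y)$-norm at most $C\e/r$. We subtract the two equations and replace $\varphi_k$ by $c_k$ on the left. This yields
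\begin{multline}\label{eq:work}
\e^d\sum_kc_k\big(\Lw_{h_k}(v_k;u_k)-\Lw_{\bar h}(\bar v;\tilde u_k)\big)\\
\le\int_\Omega(f-\bar f)\cdot\varphi u\dd x+\int_{\Oo}\big(p_\e-\ell-\e\bar\pi(x/\e)\big)u\cdot\nabla\varphi\dd x\\
+C\frac\e r\,\e^d\sum_k\big(\|v_k\|_{h_k}+m\big)\|u_k\|_{h_k}.
\end{multline}
Denote the right-hand side by $R(t)$. By \eqref{eq:tilde}, $\|u_k\|_{h_k}\le\|v_k\|_{h_k}+Cm$. Thus
\[
\e^d\sum_k\int_0^T\|u_k\|_{h_k}^2\dd t\le CMr^d .
\]
We split $p_\e-\ell=(p_\e-P_\e)+(P_\e-\ell)$ and use \eqref{eq:pressure} and $\|\bar\pi\|_{L^2(\Yo)}\le Cm$. The Cauchy--Schwarz inequality then gives
\[
\int_0^T|R(t)|\dd t\le CMr^d\Big(\delta+\frac\e r\Big).
\]

Now multiply \eqref{eq:onecell} by $\e^dc_k$, sum over $k$, and insert \eqref{eq:work}. Since $\int_0^Tm^2\dd t\le CM$, Gronwall's lemma shows that
\[
r^{-d}\e^d\Big(\sup_t\sum_kc_kH_k+\int_0^T\sum_kc_k\|u_k\|_{h_k}^2\dd t\Big)
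\]
is bounded by the right-hand side of \eqref{eq:local}. The estimate for $\varrho$ follows from \eqref{eq:sup}. The estimate for the velocity follows from \eqref{eq:korn} and \eqref{eq:tilde}, since $v_k-\bar v=u_k+(\tilde v_k-\bar v)$.
\end{proof}

\section{Homogenisation of the coupled problem}\label{sec:limit}
\begin{thm}[Convergence to the Darcy law with memory]\label{thm:main}
Let $d\ge2$ and $T>0$, and let Assumption~\ref{ass:body} and \eqref{eq:data} hold. Every subsequence of the solutions of \eqref{eq:weak} has a further subsequence that converges to a solution $(h,v_0,p)$ of \eqref{eq:darcy} in the following sense.
\begin{enumerate}
\item[(a)] One has $\sup_t\|h_\e(t,\cdot)-h(t,\cdot)\|_\X\to0$ in measure on $\Omega$, and $E(h_\e(t))\to E(h(t))$ in $L^1(\Omega)$ for every $t\in[0,T]$.
\item[(b)] One has $\Te v_\e\to v_0$ strongly in $L^2((0,T)\times\Omega;H^1(Y)^d)$. In particular, $v_\e\rightharpoonup v$ in $L^2((0,T)\times\Omega)^d$.
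\item[(c)] One has $P_\e\to p$ strongly in $L^2(0,T;H^1(\Omega))$, and $\|p_\e-p\|_{L^2((0,T)\times\Oo)}\to0$.
\end{enumerate}
In particular, \eqref{eq:darcy} has a solution on $(0,T)$ for every $f\in L^2$ and every $h^\init$ of finite energy.
\end{thm}
\begin{proof}
\emph{Step 1: Weak limits.} By \eqref{eq:apriori} and \eqref{eq:pressure}, we can pass to a subsequence such that
\begin{gather*}
P_\e\rightharpoonup p\ \text{ in }L^2(0,T;H^1(\R^d)),\qquad\Te v_\e\rightharpoonup w\ \text{ in }L^2((0,T)\times\Omega;H^1(Y)^d),\\
\Big(\int_0^T(d_\e+|\nabla P_\e|^2)\dd t\Big)\dd x\overset*\rightharpoonup\lambda\ \text{ as measures on }\overline\Omega .
\end{gather*}
The functions $P_\e$ vanish at distances greater than $C\e$ from $\Omega$. Since $\Omega$ is a Lipschitz domain, $p\in L^2(0,T;H^1_0(\Omega))$.

For a.e.\ $x$, the force $(f-\nabla p)(\cdot,x)$ belongs to $L^2(0,T)^d$. We define $(h(\cdot,x),v_0(\cdot,x,\cdot))$ as the solution of the cell problem with this force and the initial shape $h^\init(x)$. It is measurable in $x$ by Lemma~\ref{lem:cell}. Passing to a further subsequence, we may assume that
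\[
\sup_t\varrho\big(h_\e(t,\cdot),h(t,\cdot)\big)^2\overset*\rightharpoonup\gamma\quad\text{in }L^\infty(\Omega).
\]
We shall show that $\gamma=0$ and $w=v_0$.

\emph{Step 2: Choice of a point and of scales.} Almost every $x_0\in\Omega$ has the following properties.
\begin{itemize}
\item It is a Lebesgue point of $\gamma$ and of $E(h^\init)$. It is a Lebesgue point, in the $L^2$-sense, of $f$ and $\nabla p$ as functions with values in $L^2(0,T)^d$, and of $w$ as a function with values in $L^2((0,T)\times Y)^d$.
\item The map $x\mapsto h(\cdot,x)\in C([0,T];\X)$ is approximately continuous at $x_0$, and hence so is $h^\init$.
\item One has $\sup_{r<1}r^{-d}\lambda(\overline{B_r(x_0)})<\infty$.
\item The conclusion of Lemma~\ref{lem:flat} holds at $x_0$.
\end{itemize}
Fix such a point. Put $r_j=2^{-j}$, and let all balls be centred at $x_0$. For each large $j$ we choose $\e_j\le r_j/j$ in the subsequence, so small that the averages over $B_{r_j}$ and $B_{r_j/4}$ appearing below are close to their limits as $\e\to0$. We also require that $\beta_{\e_j}(x_0,r_j)\le\liminf_\e\beta_\e(x_0,r_j)+1/j$. With $\ell_j=\ell_{\e_j,x_0,r_j}$, we achieve
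\begin{gather}
\beta_{\e_j}(x_0,r_j)\to0,\qquad\sup_j\int_0^T\!\!\fint_{B_{r_j}}\big(d_{\e_j}+|\nabla P_{\e_j}|^2\big)\dd x\dd t<\infty,\label{eq:diag1}\\
\fint_{B_{r_j}}\Big(\varrho\big(h^\init_{\e_j},h^\init(x_0)\big)+\big|E(h^\init_{\e_j})-E(h^\init(x_0))\big|\Big)\dd x\to0,\label{eq:diag2}\\
\fint_{B_{r_j/4}}\sup_t\varrho(h_{\e_j},h)^2\dd x\to\gamma(x_0),\label{eq:diag3}\\
\nabla\ell_j\rightharpoonup\nabla p(\cdot,x_0),\qquad\fint_{B_{r_j/4}}\mathcal T_{\e_j}v_{\e_j}\dd x\rightharpoonup w(\cdot,x_0,\cdot).\label{eq:diag4}
\end{gather}
The convergences in \eqref{eq:diag4} are weak in $L^2(0,T)^d$ and in $L^2((0,T)\times Y)^d$. The diagonal choice is possible for them because both sequences are bounded by \eqref{eq:diag1}, and the weak topologies are metrisable on bounded sets.

\emph{Step 3: Identification of the limits.} Let $(\bar h_j,\bar v_j)$ solve the cell problem with the initial shape $h^\init(x_0)$ and the force $\bar g_j=f(\cdot,x_0)-\nabla\ell_j$. By \eqref{eq:diag4} and Lemma~\ref{lem:cell},
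\begin{equation}\label{eq:barconv}
\bar h_j\to h(\cdot,x_0)\ \text{ in }C([0,T];\X),\qquad\bar v_j\rightharpoonup v_0(\cdot,x_0,\cdot)\ \text{ in }L^2((0,T)\times Y)^d .
\end{equation}
In particular, all the trajectories $\bar h_j$ lie in one compact set $\K\subset\Q$.

We apply Proposition~\ref{prop:local} with this set, $\bar f=f(\cdot,x_0)$ and $\ell=\ell_j$. The numbers $M$ are bounded in $j$, and $\delta\to0$, by \eqref{eq:diag1} and the choice of $x_0$. The initial term tends to zero by \eqref{eq:Hbounds} and \eqref{eq:diag2}. Therefore
\begin{equation}\label{eq:blowup}
\fint_{B_{r_j/4}}\Big(\sup_t\varrho(h_{\e_j},\bar h_j)^2+\int_0^T\|\mathcal T_{\e_j}v_{\e_j}-\bar v_j\|_{L^2(Y)}^2\dd t\Big)\dd x\to0 .
\end{equation}
Combine the first part of \eqref{eq:blowup} with \eqref{eq:barconv}, \eqref{eq:diag3} and the approximate continuity of $h$. The triangle inequality for $\varrho$ gives $\gamma(x_0)=0$. The second part, with \eqref{eq:barconv} and \eqref{eq:diag4}, gives $w(\cdot,x_0,\cdot)=v_0(\cdot,x_0,\cdot)$.

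Thus $\gamma=0$ and $w=v_0$ almost everywhere. This proves the first claim in (a), and it shows that $v_\e\rightharpoonup v=\int_Yv_0\dd y$. Since $\div v_\e=0$, we get $\div v=0$. Hence $(h,v_0,p)$ is a solution in the sense of Definition~\ref{def:limit}.

\emph{Step 4: Convergence of the energies.} We may assume that $h_\e(\cdot,x)\to h(\cdot,x)$ uniformly in time for a.e.\ $x$. Fix $t$. The right-hand side of \eqref{eq:energy} converges to that of \eqref{eq:limitenergy}. The left-hand side of \eqref{eq:energy} is the sum of
\[
\int_\Omega E(h_\e(t))\dd x,\quad2\mu\|e_y(\Te v_\e)\|^2_{L^2((0,t)\times\Omega\times Y)},\quad\int_\Omega\int_0^t\D(h_\e)[\partial_th_\e,\partial_th_\e]\dd\tau\dd x .
\]
We claim that the lower limit of each term is at least the corresponding term in \eqref{eq:limitenergy}. For the first term this is Fatou's lemma, and for the second it is weak lower semicontinuity.

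For the third term, fix $\sigma>0$ and a point $x$ of uniform convergence. Along any subsequence for which $\int_0^td_\e(\tau,x)\dd\tau$ is bounded, $\partial_th_\e(\cdot,x)$ is bounded in $L^2(0,t;\X)$ by \eqref{eq:korn}. It then converges weakly to $\partial_th(\cdot,x)$. Since $\D(h_\e)\to\D(h)$ uniformly in time,
\[
\liminf_{\e\to0}\int_0^t\big(\D(h_\e)[\partial_th_\e,\partial_th_\e]+\sigma d_\e\big)\dd\tau\ge\int_0^t\D(h)[\partial_th,\partial_th]\dd\tau .
\]
We integrate over $x$, apply Fatou's lemma, and let $\sigma\to0$ using \eqref{eq:apriori}. This proves the claim.

Since the sum of the three terms converges, each of them converges. The first gives $E(h_\e(t))\to E(h(t))$ in $L^1(\Omega)$ by Scheff\'e's lemma. The second, for $t=T$, gives the strong convergence of $e_y(\Te v_\e)$. Korn's inequality yields (b).

\emph{Step 5: Convergence of the pressure.} By \eqref{eq:difference}, the difference quotient $\e^{-1}(q_{k+e_i}-q_k)$ is a fixed bounded linear functional of $e_y(\Te v_\e)$ and $\Te f$ in two adjacent cells. Extended by zero, both fields converge strongly in $L^2((0,T)\times\R^d\times Y)$, and a shift of $x$ by $O(\e)$ does not change their limits. So the difference quotients, regarded as piecewise constant functions, converge strongly. The derivative $\partial_{x_i}P_\e$ is a convex combination of finitely many shifts of these functions, and hence it converges strongly as well. With Poincar\'e's inequality and \eqref{eq:pressure}, we obtain (c).
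\end{proof}

\begin{rem}
The compact set $\K$ and the bound for $M$ in Step 3 depend on $x_0$. No information on this dependence is used. This is why the theorem holds for all $T$, whether or not the pressure gradient of the limit stays bounded.
\end{rem}

The relative energy of Lemma~\ref{lem:onecell} also gives uniqueness for the limit system as long as a regular solution exists.

\begin{prop}[Weak--strong uniqueness]\label{prop:unique}
Suppose that \eqref{eq:darcy} has a solution $(h^*,v_0^*,p^*)$ such that $h^*$ takes values in a compact subset of $\Q$ and $f-\nabla p^*\in L^2(0,T;L^\infty(\Omega)^d)$. Then this is the only solution with the given data, and the whole sequence converges in Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
Let $(h,v_0,p)$ be another solution. For a.e.\ $x$, apply Lemma~\ref{lem:onecell} with $(\bar h,\bar v)=(h^*,v_0^*)(\cdot,x)$. The fields $u$ and $\tilde u$ are now periodic, and both have the mean value $v-v^*$. By \eqref{eq:cell},
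\[
\Lw_h(v_0;u)-\Lw_{h^*}(v_0^*;\tilde u)=-\nabla(p-p^*)\cdot(v-v^*).
\]
The integral of this term over $\Omega$ vanishes. Hence \eqref{eq:onecell} gives
\[
\int_\Omega H(t)\dd x\le C\int_0^t\big(1+\|f-\nabla p^*\|_{L^\infty(\Omega)}^2\big)\int_\Omega H\dd x\dd\tau .
\]
The left-hand side is bounded in $t$ by \eqref{eq:limitenergy}, so Gronwall's lemma yields $h=h^*$. Then $p=p^*$, because $K(h)$ is uniformly elliptic, and $v_0=v_0^*$ by \eqref{eq:cellode}.
\end{proof}

For example, let $h^\init$ be constant and let $f$ depend only on $t$. This describes a uniform sample under a prescribed pressure drop. Then $p^*=0$ and the solution of \eqref{eq:cell} with $g=f$ satisfy the hypothesis of Proposition~\ref{prop:unique}, for every $T$ and every size of $f$.

\appendix
\section{Examples}\label{sec:examples}
\subsection*{Elastically mounted rigid bodies}
Let $\Yr$ have an interior point. Let $\Q$ be an embedded smooth submanifold of the rigid motions $z\mapsto Rz+c$ that map $S$ into $U_0$. Let $E\ge0$ be smooth with compact sublevel sets, and let $\D=0$. Condition (S3) holds because all norms on the space of affine maps are equivalent, and the other conditions are immediate. This class contains bodies on hinges with torsional springs, and bodies that translate and rotate on springs of finite extensibility. No regularisation is involved.

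\subsection*{Viscoelastic solids at finite strain}
Let $d\le3$, $s=3$ and $S\subset U_0$. Fix a closed ball $S_0$ in the interior of $S$, which serves as a rigid core, and put
\[
\Q=\{h\in H^3(S)^d\mid h\text{ injective},\ \det\nabla h=1,\ h(S)\subset U_0,\ h=\operatorname{id}\text{ on }S_0\}.
\]
With constants $c_1,c_2>0$, we define
\begin{align*}
E(h)&=\int_S\big(W(\nabla h)+\Upsilon(h)\big)\dd z+c_1\|\nabla^2h\|_{H^1(S)}^2+\int_S\int_S\Xi\Big(\frac{|z-z'|}{|h(z)-h(z')|}\Big)\dd z\dd z',\\
\D(h)[\xi,\xi]&=c_2\|\nabla h^\top\nabla\xi+\nabla\xi^\top\nabla h\|_{H^2(S)}^2 .
\end{align*}
Here $\nabla h$ is the Jacobian matrix, and $W\ge0$ is any smooth stored-energy function. The smooth functions $\Upsilon\colon U_0\to[0,\infty)$ and $\Xi\colon(0,\infty)\to[0,\infty)$ prevent contact. We require $\Upsilon\ge\operatorname{dist}(\cdot,\partial U_0)^{-d}$ near $\partial U_0$ and $\Xi(\tau)\ge\tau^{2d}$ for large $\tau$; elsewhere they may vanish. The dissipation is frame indifferent. Higher gradients in the energy are common in finite-strain fluid--structure interaction \cite{BKS24}. Our model also has them in the viscosity, as in the theory of multipolar continua \cite{NS91}.

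Condition (S4) holds by construction. We check the others.

\emph{Condition} (S1). We argue as in \cite{EM70}. The embeddings of $S$ into $U_0$ form an open subset of $C^1(S)^d$. The map $h\mapsto\det\nabla h-1$ is smooth from $\{h\in H^3\mid h=\operatorname{id}\text{ on }S_0\}$ into $\{q\in H^2\mid q=0\text{ on }S_0\}$. At $h\in\Q$, its derivative is $\xi\mapsto\div(\xi\circ h^{-1})\circ h$. Given $q$, extend $q\circ h^{-1}$ to a function with zero mean in $H^2_0(B\setminus S_0)$, where $B$ is a large ball. Bogovskii's operator gives a field $w\in H^3_0(B\setminus S_0)^d$ with this divergence, and $\xi=w\circ h$ is a preimage of $q$. So the derivative is onto, and $\Q$ is a smooth submanifold.

\emph{Condition} (S2). The difference quotient $(h(z)-h(z'))/|z-z'|$ depends linearly and boundedly on $h$ in $L^\infty(S\times S)$, and it is bounded away from zero for an embedding. Hence $E$ is smooth. Let $h^n\to h$ in $\X$ with $E(h^n)\le M$. By Fatou's lemma, the integrals involving $\Upsilon$ and $\Xi$ are finite for $h$. Since $h$ is Lipschitz, the first would diverge if $h(S)$ met $\partial U_0$, and the second would diverge if $h$ were not injective. Thus $h\in\Q$ and $E(h)\le M$.

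\emph{Condition} (S3). On a sublevel set of $E$, both $\nabla h$ and its inverse are bounded in the algebra $H^2(S)$. Put $w=\xi\circ h^{-1}$ and $G=\nabla\xi(\nabla h)^{-1}=(\nabla w)\circ h$, and abbreviate $N=\D(h)[\xi,\xi]^{1/2}$. Then $\|G+G^\top\|_{H^2}\le C_MN$. The second derivatives of $w$ are linear combinations of first derivatives of $e(w)$, so $\|\nabla G\|_{H^1}\le C_MN$. Let $\bar G$ be the mean value of $G$. Poincar\'e's inequality gives a vector $c$ with
\[
\|\xi-\bar Gh-c\|_{H^3(S)}\le C_MN .
\]
The set $h(S)$ lies in $U_0$ and has measure $|S|$. Therefore $|\bar G|+|c|\le C\|\bar Gh+c\|_{L^2(S)}$, and we conclude that $\|\xi\|_{H^3(S)}\le C_M(N+\|\xi\|_{L^2(S)})$.

\end{document}
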